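\documentclass{amsart}
\usepackage{amssymb, stmaryrd}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vect}{\mathfrak{X}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\cbrack}[2]{\llbracket #1, #2 \rrbracket}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cupprod}{\smallsmile}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Courant cochains, contractions, Cartan calculus]{Courant cochains, contractions, Cartan calculus: a short proof}
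\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cueca and Mehta that the standard complex of a Courant algebroid is the Keller-Waldmann algebra, with differential given by the Cartan formula. The proof rests on an Euler identity, which rebuilds a cochain from its contractions. It uses neither higher symbols nor the Rothstein algebra, and it produces a recursive formula for the inverse isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

A Courant algebroid \cite{lwx} is a vector bundle $E \to M$ with a pairing, an anchor, and a bracket. By work of \v{S}evera \cite{severa} and Roytenberg \cite{roytenberg:graded}, these data are encoded in a degree $2$ symplectic manifold $\cM$ together with a differential on its algebra of functions $\cO$. This differential graded algebra is the \emph{standard complex} of $E$.

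Cueca and Mehta \cite[Theorems 2.5 and 2.18]{cueca-mehta} showed that the standard complex can be handled much like the de Rham complex. Iterated Poisson brackets identify $\cO$ with the algebra $C^\bullet(E)$ of Keller and Waldmann \cite{keller-waldmann}, whose elements are forms on $\Gamma(E)$ that are skew-symmetric up to a vector field called the symbol. The differential then takes the form of the Cartan formula.

The difficult point is that every cochain comes from a function on $\cM$. In \cite{cueca-mehta}, this is deduced from the theorem that $C^\bullet(E)$ is generated in degrees at most $2$ \cite[Corollary 5.11]{keller-waldmann}. Keller and Waldmann reach that theorem by attaching to each cochain a tower of higher symbols, constructing a Poisson bracket on cochains, and comparing the result with the Rothstein algebra through a symbol calculus \cite[Sections 3--5]{keller-waldmann}. Another route is offered by Roytenberg's description of $\cO$ in \cite[Theorem 6.7]{roytenberg:dorfman}. His cochains include the whole tower as part of their data, so this route also begins with the construction of the higher symbols.

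In this paper we replace that machinery by one formula. For suitable sections $\xi_a$, signs $\eps_a$, functions $x^i$, and $2$-cochains $p_i$, every $k$-cochain $\omega$ satisfies
\begin{equation}\label{eqn:intro}
k\,\omega = \sum_a \eps_a\, \xi_a \cupprod \iota_{\xi_a}\omega + 2\sum_i p_i \cupprod \iota_{x^i}\omega .
\end{equation}
Here $\iota_{\xi_a}$ inserts $\xi_a$ in the first entry, and $\iota_{x^i}$ applies the symbol to $x^i$. Both operations lower the degree, so surjectivity follows at once by induction. The same formula gives injectivity. It is proved by computing a single commutator, in which only the first symbol appears. The formula is global, so cochains never need to be localized or glued.

Several ingredients come from earlier work. The definition of cochains, the relations \eqref{eqn:r1} and \eqref{eqn:r2}, and the device of writing a function as a sum of pairings are in \cite[Sections 2 and 3]{keller-waldmann}. A form of \eqref{eqn:r3} is in \cite{roytenberg:dorfman}; see also \cite[Section 2.2]{batakidis-petalidou}. The Euler vector field is a standard tool on graded manifolds \cite{roytenberg:graded}. The formal steps (that iterated brackets give an algebra map into the cochains, and that the Cartan relations imply the Cartan formula) follow \cite{cueca-mehta}. Our contribution is to prove \eqref{eqn:intro} directly from the definition of a cochain, before knowing that cochains are functions on $\cM$. We have not found this argument in the literature.

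In Section \ref{sec:euler}, we prove \eqref{eqn:intro}. In Section \ref{sec:standard}, we deduce the isomorphism (Theorem \ref{thm:isomorphism}) and the Cartan formula (Theorem \ref{thm:cartan}). Apart from the construction of the standard complex, which is needed to state these theorems, we quote only two textbook facts: every manifold embeds in some $\R^n$, and every vector bundle is a direct summand of a trivial one (e.g.\ \cite{hirsch}).

\section{Cochains and the Euler identity}\label{sec:euler}

Throughout the paper, $M$ is a smooth (Hausdorff, second countable) manifold, and $E \to M$ is a vector bundle of rank $r>0$ with a nondegenerate symmetric bilinear form $\pair{\cdot}{\cdot}$ of arbitrary signature. All graded spaces are zero in negative degrees.

\subsection{Keller-Waldmann cochains}

Let $F^k$ be the space of all maps $\Gamma(E)^k \to C^\infty(M)$, with $F^0 = C^\infty(M)$. For $\omega \in F^k$, $\tau \in F^m$, and $e \in \Gamma(E)$, the shuffle product and the contraction are
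\begin{align*}
(\omega \cupprod \tau)(e_1,\dots,e_{k+m}) &= \sum_{\pi \in \Sh(k,m)} \sgn(\pi)\, \omega(e_{\pi(1)},\dots,e_{\pi(k)})\, \tau(e_{\pi(k+1)},\dots,e_{\pi(k+m)}),\\
(\iota_e \omega)(e_2,\dots,e_k) &= \omega(e,e_2,\dots,e_k).
\end{align*}
Sorting the shuffles according to whether $\pi(1)=1$ or $\pi(k+1)=1$ gives
\begin{equation}\label{eqn:leibniz}
\iota_e(\omega \cupprod \tau) = \iota_e\omega \cupprod \tau + (-1)^k \omega \cupprod \iota_e \tau.
\end{equation}
An element of positive degree is determined by its contractions, and this is what drives the inductions below.

\begin{definition}[\cite{keller-waldmann}]\label{dfn:cochain}
Set $C^0(E) = C^\infty(M)$. For $k \geq 1$, let $C^k(E)$ consist of those $\omega \in F^k$ that are $C^\infty(M)$-linear in the last entry and, if $k \geq 2$, admit a \emph{symbol}. This is a map $\sigma_\omega: \Gamma(E)^{k-2} \to \vect(M)$ such that
\begin{equation}\label{eqn:swap}
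\begin{split}
&\omega(e_1,\dots,e_j,e_{j+1},\dots,e_k) + \omega(e_1,\dots,e_{j+1},e_j,\dots,e_k) \\
&\qquad = \sigma_\omega(e_1,\dots,\widehat{e}_j,\widehat{e}_{j+1},\dots,e_k)\big(\pair{e_j}{e_{j+1}}\big)
\end{split}
\end{equation}
for $1 \leq j < k$. The elements of $C^k(E)$ are called \emph{$k$-cochains}.
\end{definition}

We regard a section $e$ as the $1$-cochain $\pair{e}{\cdot}$. We do not assume that products of cochains are cochains; this will be part of Theorem \ref{thm:isomorphism}.

\subsection{Generators}

The following data are global substitutes for an orthonormal frame and a coordinate system.

\begin{lemma}\label{lemma:generators}
There are finitely many sections $\xi_a \in \Gamma(E)$, signs $\eps_a = \pm 1$, functions $x^i \in C^\infty(M)$, and vector fields $X_i \in \vect(M)$ such that, for all $e \in \Gamma(E)$ and $X \in \vect(M)$,
\begin{equation}\label{eqn:frames}
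e = \sum_a \eps_a \pair{\xi_a}{e}\, \xi_a, \qquad\qquad X = \sum_i X(x^i)\, X_i.
\end{equation}
\end{lemma}
\begin{proof}
Since $E \cong E^*$ is a direct summand of a trivial bundle, there are finitely many sections $s_b, t_b$ with $e = \sum_b \pair{t_b}{e} s_b$ for all $e$. Taking adjoints, we also have $e = \sum_b \pair{s_b}{e} t_b$. Let the $\xi_a$ be the sections $\frac{1}{2}(s_b \pm t_b)$, with corresponding signs $\eps_a = \pm 1$. Next, embed $M$ in $\R^n$, let $x^i$ be the restrictions of the coordinates, and let $X_i$ be the orthogonal projection of $\partial/\partial x^i$ to $TM$.
\end{proof}

We fix such data from now on. They determine the connection
\begin{equation}\label{eqn:connection}
\nabla_X e = \sum_a \eps_a\, X\big(\pair{\xi_a}{e}\big)\, \xi_a.
\end{equation}
Differentiating $\pair{e}{e'} = \sum_a \eps_a \pair{\xi_a}{e}\pair{\xi_a}{e'}$ shows that $\nabla$ preserves the bilinear form. Therefore
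\[ p_i(e,e') = \pair{\nabla_{X_i} e}{e'} \]
is a $2$-cochain with symbol $X_i$.

\subsection{Contractions}

Taking the trace of the first identity in \eqref{eqn:frames} gives $\sum_a \eps_a \pair{\xi_a}{\xi_a} = r$. Thus every $f \in C^\infty(M)$ is a linear combination of pairings:
\begin{equation}\label{eqn:full}
f = \frac{1}{r} \sum_a \eps_a \pair{f\xi_a}{\xi_a}.
\end{equation}
By \eqref{eqn:swap}, it follows that a cochain determines its symbol. We may then define the contraction of $\omega \in C^k(E)$ with a function $f$ by
\[ (\iota_f \omega)(e_1,\dots,e_{k-2}) = \sigma_\omega(e_1,\dots,e_{k-2})(f), \]
with $\iota_f \omega = 0$ for $k<2$. The second identity in \eqref{eqn:frames}, applied to the values of $\sigma_\omega$, gives the chain rule
\begin{equation}\label{eqn:chain}
\iota_f \omega = \sum_i X_i(f)\, \iota_{x^i} \omega.
\end{equation}

\begin{lemma}\label{lemma:contractions}
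Let $\omega \in C^k(E)$, $e,e' \in \Gamma(E)$, and $f \in C^\infty(M)$. Then $\iota_e\omega$ and $\iota_f\omega$ are cochains, $\iota_e \omega$ is $\R$-linear in $e$, and
\begin{align}
\iota_e \iota_{e'} \omega + \iota_{e'} \iota_e \omega &= \iota_{\pair{e}{e'}} \omega, \label{eqn:r1}\\
\iota_e \iota_f \omega &= \iota_f \iota_e \omega, \label{eqn:r2}\\
\iota_{fe}\, \omega &= f\, \iota_e \omega + e \cupprod \iota_f \omega. \label{eqn:r3}
\end{align}
\end{lemma}
\begin{proof}
Fixing the first entry in Definition \ref{dfn:cochain} shows that $\iota_e\omega$ is a cochain, whose symbol for $k \geq 3$ is $\sigma_\omega(e,\dots)$. This proves \eqref{eqn:r2}, both sides of which vanish for $k<3$. Equation \eqref{eqn:r1} is the case $j=1$ of \eqref{eqn:swap}. By \eqref{eqn:full} and \eqref{eqn:r1}, $\iota_f \omega$ is a linear combination of double contractions of $\omega$ with sections, so it is a cochain.

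For $k \geq 1$, we use \eqref{eqn:swap} to move $e$ from the first entry to the last:
\[
\omega(e,e_2,\dots,e_k) = (-1)^{k-1}\omega(e_2,\dots,e_k,e) + \sum_{j=2}^k (-1)^j \sigma_\omega(e_2,\dots,\widehat{e}_j,\dots,e_k)\big(\pair{e}{e_j}\big).
\]
The right side is $\R$-linear in $e$, and its first term is $C^\infty(M)$-linear in $e$. Since $\sigma_\omega$ takes values in vector fields, we obtain
\[
(\iota_{fe}\,\omega - f \iota_e \omega)(e_2,\dots,e_k) = \sum_{j=2}^k (-1)^j \pair{e}{e_j}\, (\iota_f \omega)(e_2,\dots,\widehat{e}_j,\dots,e_k),
\]
which is \eqref{eqn:r3}.
\end{proof}

\subsection{The Euler identity}

Define $N: C^k(E) \to F^k$ by
\[ N\omega = \sum_a \eps_a\, \xi_a \cupprod \iota_{\xi_a}\omega + 2\sum_i p_i \cupprod \iota_{x^i}\omega. \]

\begin{prop}\label{prop:euler}
For every $\omega \in C^k(E)$, we have $N\omega = k\omega$.
\end{prop}
\begin{proof}
The case $k=0$ is trivial. Let $k \geq 1$, fix $e \in \Gamma(E)$, and write
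\[ h_a = \pair{\xi_a}{e}, \qquad\qquad A = \sum_a \eps_a\, \xi_a \cupprod \iota_{h_a}\omega. \]
Since $e = \sum_a \eps_a h_a \xi_a$, equation \eqref{eqn:r3} gives $\sum_a \eps_a h_a\, \iota_{\xi_a}\omega = \iota_e \omega - A$. Using \eqref{eqn:leibniz} and \eqref{eqn:r1}, we get
\begin{align*}
\iota_e \sum_a \eps_a\, \xi_a \cupprod \iota_{\xi_a}\omega
&= \sum_a \eps_a h_a\, \iota_{\xi_a}\omega - \sum_a \eps_a\, \xi_a \cupprod (\iota_{h_a}\omega - \iota_{\xi_a}\iota_e\omega) \\
&= \iota_e\omega - 2A + \sum_a \eps_a\, \xi_a \cupprod \iota_{\xi_a}\iota_e\omega.
\end{align*}
By \eqref{eqn:connection}, we have $\iota_e p_i = \sum_a \eps_a X_i(h_a)\,\xi_a$, so \eqref{eqn:chain} gives $\sum_i \iota_e p_i \cupprod \iota_{x^i}\omega = A$. Using \eqref{eqn:leibniz} and \eqref{eqn:r2}, we get
\[
\iota_e \sum_i p_i \cupprod \iota_{x^i}\omega = A + \sum_i p_i \cupprod \iota_{x^i}\iota_e\omega.
\]
The terms involving $A$ cancel in $\iota_e N\omega$, leaving
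\[ \iota_e N\omega = \iota_e\omega + N\iota_e\omega. \]
By induction on $k$, the right side is $k\,\iota_e\omega$. As $e$ is arbitrary, $N\omega = k\omega$.
\end{proof}

\begin{example}
Let $E$ be the trivial line bundle over $\R$, with $\pair{u}{v} = uv$. We may take $\xi = 1$ and $X = d/dx$, so that $p(u,v) = u'v$. The $3$-cochain $\omega(u,v,w) = uv'w$ has $\iota_\xi\omega = p$ and $\iota_x \omega = \xi$. Proposition \ref{prop:euler} reads $3\omega = \xi \cupprod p + 2p \cupprod \xi$, and indeed both products are equal to $\omega$.
\end{example}

\section{The standard complex and the Cartan formula}\label{sec:standard}

\subsection{Functions on the degree 2 symplectic manifold}

Let $\cM$ be the degree $2$ symplectic manifold associated to $E$ in \cite{roytenberg:graded}, and let $\cO$ be its graded commutative algebra of global functions. It carries a Poisson bracket of degree $-2$. That is, the bracket is graded skew-symmetric, $\ad_\psi = \{\psi,\cdot\}$ is a derivation of degree $|\psi|-2$, and
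\begin{equation}\label{eqn:jacobi}
[\ad_\psi, \ad_\eta] = \ad_{\{\psi,\eta\}},
\end{equation}
where $[\cdot,\cdot]$ is the graded commutator. We need the following features of the construction, stated with the sign conventions of \cite{cueca-mehta}.
\begin{enumerate}[(P1)]
\item $\cO^0 = C^\infty(M)$ and $\cO^1 = \Gamma(E)$, while $\cO^2$ consists of the $\R$-linear operators $\phi$ on $\Gamma(E)$ for which there is a vector field $X_\phi$ with
\[ \phi(fe) = f\phi(e) + X_\phi(f)e, \qquad X_\phi\big(\pair{e}{e'}\big) = \pair{\phi(e)}{e'} + \pair{e}{\phi(e')}. \]
\item $\{e,e'\} = \pair{e}{e'}$, $\{e,\phi\} = -\phi(e)$, and $\{f,\phi\} = -X_\phi(f)$.
\item $\cO$ is generated by $\cO^0$, $\cO^1$, and $\cO^2$.
\end{enumerate}
Property (P3) expresses the fact that $\cM$ has coordinates of degrees $0$, $1$, and $2$. We will use it only for injectivity.

Define $\Upsilon: \cO^k \to F^k$ to be the identity for $k=0$ and, for $k \geq 1$,
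\[ \Upsilon(\psi)(e_1,\dots,e_k) = \ad_{e_k}\cdots\ad_{e_1}\psi. \]
By (P2), $\Upsilon(e) = \pair{e}{\cdot}$ and $\Upsilon(\phi)(e,e') = -\pair{\phi(e)}{e'}$. In particular, $\Upsilon$ is one-to-one in degrees at most $2$, and $p_i = \Upsilon(P_i)$, where $P_i = -\nabla_{X_i} \in \cO^2$.

\begin{thm}[{\cite[Theorem 2.5]{cueca-mehta}}]\label{thm:isomorphism}
The space $C^\bullet(E)$ is a graded commutative algebra under the shuffle product, and $\Upsilon$ is an isomorphism of graded algebras from $\cO$ onto $C^\bullet(E)$.
\end{thm}
\begin{proof}
We first check that $\Upsilon(\psi)$ is a cochain. It is $C^\infty(M)$-linear in $e_k$, because the last bracket is the pairing of two sections. By \eqref{eqn:jacobi}, we have $[\ad_e,\ad_{e'}] = \ad_{\pair{e}{e'}}$, and $\ad_f$ commutes with $\ad_e$ because $\{f,e\}$ has negative degree. So, for $\omega = \Upsilon(\psi)$, the left side of \eqref{eqn:swap} equals $\{\pair{e_j}{e_{j+1}},\phi\}$, where $\phi \in \cO^2$ results from applying the other $k-2$ operators $\ad_{e_l}$ to $\psi$, in order. Thus \eqref{eqn:swap} holds, with the symbol taking the value $-X_\phi$. This description of the symbol and the definition of $\Upsilon$ give
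\begin{equation}\label{eqn:intertwine}
\iota_f \circ \Upsilon = \Upsilon \circ \ad_f, \qquad\qquad \iota_e \circ \Upsilon = \Upsilon \circ \ad_e.
\end{equation}

Next, $\Upsilon(\psi\eta) = \Upsilon(\psi) \cupprod \Upsilon(\eta)$. This is clear in total degree $0$. In positive total degree, the Leibniz rule for $\ad_e$, induction, and \eqref{eqn:leibniz} show that both sides have the same contraction with every section $e$.

To see that $\Upsilon$ is onto, let $\omega \in C^k(E)$ with $k \geq 1$. By Lemma \ref{lemma:contractions} and induction on $k$, we can write $\iota_{\xi_a}\omega = \Upsilon(\psi_a)$ and $\iota_{x^i}\omega = \Upsilon(\eta_i)$. Proposition \ref{prop:euler} then says that
\begin{equation}\label{eqn:inverse}
\omega = \frac{1}{k}\,\Upsilon\Big( \sum_a \eps_a\, \xi_a \psi_a + 2\sum_i P_i\, \eta_i \Big).
\end{equation}

To see that $\Upsilon$ is one-to-one, consider the degree $0$ derivation
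\[ \cN = \sum_a \eps_a\, \xi_a\, \ad_{\xi_a} + 2\sum_i P_i\, \ad_{x^i} \]
of $\cO$. By \eqref{eqn:intertwine} and Proposition \ref{prop:euler}, we have $\Upsilon(\cN\psi) = N\Upsilon(\psi) = \Upsilon(k\psi)$ for $\psi \in \cO^k$. Hence $\cN\psi = k\psi$ for $k \leq 2$, where $\Upsilon$ is one-to-one. Multiplication by the degree is also a derivation, so (P3) implies that $\cN\psi = k\psi$ for all $k$. Now suppose that $\Upsilon(\psi)=0$ and $k \geq 1$. By \eqref{eqn:intertwine} and induction on $k$, all the $\ad_{\xi_a}\psi$ and $\ad_{x^i}\psi$ vanish. Therefore $k\psi = \cN\psi = 0$.

We have shown that $\Upsilon$ is a multiplicative linear bijection from $\cO$ to $C^\bullet(E)$, which proves both assertions.
\end{proof}

Equation \eqref{eqn:inverse} is a recursive formula for $\Upsilon^{-1}$. Iterating Proposition \ref{prop:euler} also recovers the smooth case of \cite[Corollary 5.11]{keller-waldmann}, with explicit generators.

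\begin{cor}
The $C^\infty(M)$-algebra $C^\bullet(E)$ is generated by the finitely many $1$-cochains $\xi_a$ and $2$-cochains $p_i$.
\end{cor}

\begin{remark}
If $E$ is a trivial bundle over $\R^n$ with a constant bilinear form, we may take the $\xi_a$ to be a constant orthonormal frame and the $x^i$ to be the standard coordinates. Then $(x^i,\xi_a,P_i)$ are coordinates on $\cM$, and $\cN$ is the Euler vector field $\sum_a \xi_a\, \partial/\partial\xi_a + 2\sum_i P_i\, \partial/\partial P_i$. This explains the name of the identity.
\end{remark}

\begin{remark}
The assumption $r>0$ cannot be dropped. If $E=0$, then $\cM = T^*[2]M$ has $\cO^2 = \vect(M)$, whereas $C^2(E) = 0$.
\end{remark}

\subsection{Cartan calculus}

Suppose now that $E$ is a Courant algebroid, with anchor $\rho: E \to TM$ and bracket $\cbrack{\cdot}{\cdot}$ in the Dorfman convention. By the \v{S}evera-Roytenberg correspondence \cite{roytenberg:graded, severa}, such a structure amounts to a function $\theta \in \cO^3$ with $\{\theta,\theta\}=0$, related to the anchor and bracket by
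\begin{equation}\label{eqn:derived}
\rho(e)(f) = \{\{e,\theta\},f\}, \qquad\qquad \cbrack{e}{e'} = \{\{e,\theta\},e'\}.
\end{equation}
The differential of the standard complex is $d_E = \ad_\theta$, and the Lie derivative along $e \in \Gamma(E)$ is $\lie_e = \ad_{\{e,\theta\}}$. Theorem \ref{thm:isomorphism} lets us regard both as operators on $C^\bullet(E)$.

\begin{thm}[{\cite[Theorem 2.18]{cueca-mehta}}]\label{thm:cartan}
Every $\omega \in C^k(E)$ satisfies
\begin{align*}
(\lie_e\omega)(e_1,\dots,e_k) &= \rho(e)\big(\omega(e_1,\dots,e_k)\big) - \sum_{j=1}^k \omega(e_1,\dots,\cbrack{e}{e_j},\dots,e_k),\\
(d_E\omega)(e_0,\dots,e_k) &= \sum_{i=0}^k (-1)^i \rho(e_i)\big(\omega(e_0,\dots,\widehat{e}_i,\dots,e_k)\big)\\
&\qquad - \sum_{i<j} (-1)^i \omega(e_0,\dots,\widehat{e}_i,\dots,\cbrack{e_i}{e_j},\dots,e_k),
\end{align*}
where each bracket occupies the place of $e_j$.
\end{thm}
\begin{proof}
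From \eqref{eqn:jacobi}, \eqref{eqn:intertwine}, and \eqref{eqn:derived}, we obtain
\[ \iota_{e_1}\lie_e = \lie_e\iota_{e_1} - \iota_{\cbrack{e}{e_1}}, \qquad\qquad \iota_{e_0}d_E = \lie_{e_0} - d_E\iota_{e_0}. \]
For $k=0$, the first formula of the theorem is part of \eqref{eqn:derived}, and the second follows because $\iota_{e_0}$ vanishes on functions. For $k \geq 1$, we have
\[ (\lie_e\omega)(e_1,\dots,e_k) = (\lie_e\iota_{e_1}\omega)(e_2,\dots,e_k) - \omega(\cbrack{e}{e_1},e_2,\dots,e_k), \]
which proves the first formula by induction. Likewise,
\[ (d_E\omega)(e_0,\dots,e_k) = (\lie_{e_0}\omega)(e_1,\dots,e_k) - (d_E\iota_{e_0}\omega)(e_1,\dots,e_k). \]
The first term on the right supplies the summands with $i=0$ in the second formula. By induction, the other term supplies those with $i \geq 1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{batakidis-petalidou}
P. Batakidis and F. Petalidou, \emph{Courant-Dorfman algebras of differential operators and Dorfman connections of Courant algebroids}, arXiv:2002.10175.

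\bibitem{cueca-mehta}
M. Cueca and R. A. Mehta, \emph{Courant cohomology, Cartan calculus, connections, curvature, characteristic classes}, Comm. Math. Phys. \textbf{383} (2021), arXiv:1911.05898.

\bibitem{hirsch}
M. W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics, vol. 33, Springer, 1976.

\bibitem{keller-waldmann}
F. Keller and S. Waldmann, \emph{Deformation theory of Courant algebroids via the Rothstein algebra}, J. Pure Appl. Algebra \textbf{219} (2015), arXiv:0807.0584.

\bibitem{lwx}
Z.-J. Liu, A. Weinstein, and P. Xu, \emph{Manin triples for Lie bialgebroids}, J. Differential Geom. \textbf{45} (1997), 547--574.

\bibitem{roytenberg:graded}
D. Roytenberg, \emph{On the structure of graded symplectic supermanifolds and Courant algebroids}, Quantization, Poisson brackets and beyond, Contemp. Math., vol. 315, Amer. Math. Soc., 2002, pp. 169--185.

\bibitem{roytenberg:dorfman}
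D. Roytenberg, \emph{Courant-Dorfman algebras and their cohomology}, Lett. Math. Phys. \textbf{90} (2009), arXiv:0902.4862.

\bibitem{severa}
P. \v{S}evera, \emph{Some title containing the words ``homotopy'' and ``symplectic'', e.g.\ this one}, Trav. Math. \textbf{16} (2005), 121--137.

\end{thebibliography}

\end{document}
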